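# A short proof of smoothness and Calabi–Yau duality for generalized Weyl algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that a generalized Weyl algebra over $k[z]$ whose defining polynomial has no multiple roots is twisted Calabi–Yau of dimension 2. We deduce this, with the Nakayama automorphism, from one short exact sequence and two Koszul complexes of length two. The same sequence gives a smoothness criterion over any homologically smooth base algebra.

## 1. Introduction

Let $k$ be any field, $\lambda\in k^\times$, $\eta\in k$ and $0\ne\varphi\in k[z]$. Put $w=\sigma(z)=\lambda z+\eta$. Bavula's generalized Weyl algebra $A=k[z;\lambda,\eta,\varphi]$ has generators $x,y,z$ and relations

$$xz=wx,\qquad yw=zy,\qquad yx=\varphi(z),\qquad xy=\varphi(w).\tag{1}$$

Let $\nu$ be the automorphism given by $\nu(x)=\lambda x$, $\nu(y)=\lambda^{-1}y$, $\nu(z)=z$. Write $A^\nu$ for the bimodule $A$ with its right action twisted by $\nu$.

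A module is *perfect* if it has a finite resolution by finitely generated projective modules. An algebra $A$ is *homologically smooth* if it is perfect over $A^e=A\otimes A^{\mathrm{op}}$.

**Theorem A** (Liu [L1, Theorem 1.1]). *Suppose that $\varphi$ has no multiple roots, that is, $\gcd(\varphi,\varphi')=1$. Then $A$ is homologically smooth, $\operatorname{pd}_{A^e}A=2$, and as bimodules*

$$\operatorname{Ext}^i_{A^e}(A,A^e)\cong\begin{cases}A^\nu,&i=2,\\0,&i\neq2.\end{cases}$$

*Thus $A$ is $\nu$-twisted Calabi–Yau of dimension 2.*

### Previous work

The hypothesis on $\varphi$ is necessary by Bavula's results on global dimension [Ba]. Krähmer [K] treated the standard Podleś sphere. Liu's proof of the general case has three parts.

1. It constructs an infinite periodic free resolution, of ranks $1,3,4,4,\dots$, using a case analysis and homotopy double complexes. In the classical and quantum cases such resolutions also appear in [FSS, SSV].
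2. It writes an arbitrary 3-cocycle explicitly as a coboundary.
3. It finds $\nu$ using a three-dimensional Ore extension, theorems of Liu–Wang–Wu and Yekutieli on Nakayama automorphisms, and the Rees lemma.

In the quantum case, Liu and Ma [LM] obtain the duality from explicit chain maps and $4\times4$ homotopy matrices on the same infinite resolution. Liu [L2] extends the periodic-resolution method to the base $k[z_1,z_2]$. I know of no earlier proof of Theorem A that avoids the infinite resolution.

### What is new

We replace all three parts by an exact sequence

$$0\to T\to Q\to A\to0.$$

Here $Q$ has a free resolution of ranks $1,2,1$, and $T$ is a direct summand of another module with such a resolution. Smoothness follows at once, and dualizing the sequence gives the rest of the theorem. The proof (§§2–4) uses only elementary homological algebra. It quotes no result on generalized Weyl algebras or Calabi–Yau algebras, and it makes no case distinction on $k$, $\lambda$, $\eta$ or $\varphi$.

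The sequence also gives the following criterion, which I have not found in the literature. It is proved in §5 and is not needed for Theorem A.

**Theorem B.** *Let $B$ be a homologically smooth $k$-algebra, $\sigma$ an automorphism of $B$, and $c\in B$ a central non-zero-divisor. The generalized Weyl algebra $B(\sigma,c)$ is homologically smooth if and only if $B/cB$ is. (The zero algebra counts as smooth.)*

The guiding idea is linkage, in the sense of Peskine and Szpiro [PS]. In the square of the commutative surface $xy=\varphi(z)$, equating the $x$- and $z$-coordinates cuts out a complete intersection. It consists of the diagonal and one plane for each root of $\varphi$. The module $Q$ corresponds to the complete intersection, and $T$ to the planes.

Lemma 2 rests on the classical description of relative differentials by derivations (see [CQ]). The complex $K$ below is the usual resolution for a skew polynomial ring, induced up to $A$. It also occurs inside the known periodic resolution.

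## 2. Notation

Put $x_i=x^i$ and $x_{-i}=y^i$ for $i\ge0$. By (1), the $x_i$ span $A$ over $k[z]$ on either side. There is a homomorphism

$$A\to D:=k[z][x^{\pm1};\sigma],\qquad x\mapsto x,\quad z\mapsto z,\quad y\mapsto\varphi(z)x^{-1},$$

and it sends $x_i$ to a nonzero element of $k[z]x^i$. Hence the $x_i$ form a basis on either side, and $A$ is a subalgebra of the domain $D$.

Let $E=A^e$. Write $x,y,z,w$ for $x\otimes1,\dots,w\otimes1$, and $X,Y,Z,W$ for $1\otimes x,\dots,1\otimes w$. Small letters commute with capitals, and

$$ZX=XW,\qquad WY=YZ,\qquad XY=\varphi(Z),\qquad YX=\varphi(W).\tag{2}$$

Left $E$-modules are bimodules via $amb=(a\otimes b)m$. Right $E$-modules are bimodules via $amb=m(b\otimes a)$. For a left module $M$, put $M^\vee=\operatorname{Ext}^2_E(M,E)$.

Let $S\subset A$ be the subalgebra generated by $x$ and $z$. Define

$$\begin{aligned}
Q&=E/\bigl(E(z-Z)+E(x-X)\bigr)=A\otimes_SA,\\
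U&=E/(Ex+EX),\\
T&=E/\bigl(Ex+EX+E(z-W)\bigr).
\end{aligned}$$

Let $\Delta(p,q)$ be the polynomial $(\varphi(p)-\varphi(q))/(p-q)$.

We use two standard facts, valid over any ring. Direct summands of perfect modules are perfect. If two terms of a short exact sequence are perfect, so is the third.

## 3. Three lemmas

The hypothesis on the roots enters only through the first lemma.

**Lemma 1.** *Assume $\gcd(\varphi,\varphi')=1$. Let $p,q$ be commuting endomorphisms of an $E$-module $V$ with $\varphi(p)=\varphi(q)=0$, and put $\delta=\Delta(p,q)$. Then*

$$V=\operatorname{im}(p-q)\oplus\operatorname{im}\delta,\qquad \ker\delta=\operatorname{im}(p-q),\qquad\ker(p-q)=\operatorname{im}\delta.$$

*Proof.* Work in the commutative algebra generated by $p$ and $q$. There $(p-q)\delta=0$. Also $\delta\equiv\varphi'(p)$ modulo $p-q$, and $\varphi'(p)$ is invertible. So $1=\alpha(p-q)+\beta\delta$ for some $\alpha,\beta$. These two equations give all three claims. ∎

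**Lemma 2.** *Right multiplication by $y-Y$ induces an exact sequence*

$$0\to T\xrightarrow{\ \iota\ }Q\to A\to0.\tag{3}$$

*Proof.* As a bimodule, $T$ has one generator $t$ and the relations

$$xt=0,\qquad tx=0,\qquad tw=zt.\tag{4}$$

These are exactly the equations obtained by applying the Leibniz rule to (1) with $dx=dz=0$ and $dy=t$. This has two consequences.

First, $a\mapsto a\otimes1-1\otimes a$ is a derivation $A\to Q$ that kills $S$. So $y\otimes1-1\otimes y$ satisfies (4), and $\iota$ is well defined. Its cokernel is $A\otimes_AA=A$.

Second, there is a derivation $d:A\to T$ with $d(S)=0$ and $dy=t$. The linear map $\rho:A\otimes_SA\to T$, $a\otimes b\mapsto-a\,db$, is then well defined, and

$$\rho\iota(atb)=\rho(ay\otimes b-a\otimes yb)=-ay\,db+a\,d(yb)=atb.$$

So $\iota$ is injective. ∎

In the following complexes, matrices act on row vectors from the right.

**Lemma 3.** *The complexes*

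$$K':\quad0\to E\xrightarrow{\ (X,\ -x)\ }E^2\xrightarrow{\ \binom{x}{X}\ }E,$$

$$K:\quad0\to E\xrightarrow{\ (\lambda X-x,\ \ w-Z)\ }E^2\xrightarrow{\ \binom{z-Z}{x-X}\ }E$$

*are free resolutions of $U$ and $Q$ respectively. For $i\ne2$ we have $\operatorname{Ext}^i_E(U,E)=\operatorname{Ext}^i_E(Q,E)=0$, and*

$$U^\vee=E/(xE+XE),\qquad Q^\vee=E/\bigl((x-\lambda X)E+(w-Z)E\bigr).$$

*Proof.* The $E$-duals of these complexes are given by the same matrices, acting on columns from the left. We must show that all four complexes are exact except at their last terms.

The complex $K'$ is the tensor product over $k$ of $A\xrightarrow{x}A$ and $A^{\mathrm{op}}\xrightarrow{X}A^{\mathrm{op}}$, where the maps are right multiplications. Its dual is the same product with left multiplications. All these maps are injective because $A$ is a domain. This settles $K'$ and its dual.

Next, $K$ is a complex because

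$$x(z-Z)=(w-Z)x,\qquad\lambda X(z-Z)=X(w-W)=(w-Z)X.\tag{5}$$

Put $N=A\otimes\operatorname{span}_k\{x_j:j\in\mathbb Z\}\subset E$, and let $u$ be $z-Z$ or $w-Z$. The $x_i\otimes x_j$ form a basis of $E$ over $k[z,Z]$ on either side, and $k[z,Z]=k[z]\oplus u\,k[z,Z]$. So $u$ is a non-zero-divisor in $E$, and

$$E=N\oplus Eu=N\oplus uE.$$

In particular, the first maps of $K$ and of its dual are injective.

Grade $E$ by $\deg x=1$ and $\deg y=-1$, with $z,X,Y,Z$ in degree 0. The subspace $N$ is graded, and multiplication by $x$ on either side maps it injectively into itself.

Suppose that $a(z-Z)+b(x-X)=0$. After subtracting a boundary from $(a,b)$, we may assume $b\in N$. If $b\neq0$, its top component $b_n$ satisfies $b_nx\in N\cap E(z-Z)=0$, which is impossible. So $b=0$, and then $a=0$.

For the dual, suppose that $(\lambda X-x)a+(w-Z)b=0$. After subtracting a boundary, we may assume $a\in N$. A nonzero top component $a_n$ would satisfy $xa_n\in N\cap(w-Z)E=0$. So $a=0$, and then $b=0$. ∎

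## 4. Proof of Theorem A

### Step 1. Smoothness

By (1) and (2), right multiplication by $z$ and by $W$ preserves $Ex+EX$. We get two commuting endomorphisms of $U$. Both are annihilated by $\varphi$, since $\varphi(z)=yx$ and $\varphi(W)=YX$. By Lemma 1, the projection

$$U\to U/U(z-W)=T$$

splits. By Lemma 3, $T$ and $Q$ are therefore perfect, of projective dimension at most 2. By (3), $A$ is perfect, of projective dimension at most 3.

### Step 2. Vanishing of Ext, and the dimension

The splitting also shows that $\operatorname{Ext}^i_E(T,E)=0$ for $i\ne2$, and that $T^\vee\to U^\vee$ is injective. Regard the latter as an inclusion. The long exact sequence of (3) gives $\operatorname{Ext}^i_E(A,E)=0$ for $i\ne2,3$, together with an exact sequence

$$0\to A^\vee\to Q^\vee\to T^\vee\to\operatorname{Ext}^3_E(A,E)\to0.\tag{6}$$

To compute the middle map, we lift $U\xrightarrow{z-W}U\xrightarrow{y-Y}Q$ to chain maps $K'\to K'\to K$. In degree 1 take

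$$F=\begin{pmatrix}w-W&0\\0&z-Z\end{pmatrix},\qquad G=\begin{pmatrix}\lambda\Delta(w,W)&-Y\\ \Delta(z,Z)&-y\end{pmatrix}.$$

In degree 2 take $w-Z$ and $\delta:=\Delta(w,Z)$. The required identities are

$$\binom xX(z-W)=F\binom xX,\qquad (X,-x)F=(w-Z)(X,-x),$$

$$\binom xX(y-Y)=G\binom{z-Z}{x-X},\qquad (X,-x)G=\delta\,(\lambda X-x,\ w-Z).$$

The first two follow from $xz=wx$ and $XW=ZX$. In the third, both sides have entries $\varphi(w)-xY$ and $yX-\varphi(Z)$. The fourth follows from

$$X\Delta(w,W)=\delta X,\qquad x\Delta(z,Z)=\delta x,\qquad xy-XY=\delta\,(w-Z).$$

The induced maps on $\operatorname{Ext}^2$ are thus the left multiplications

$$Q^\vee\xrightarrow{\ \delta\ }U^\vee\xrightarrow{\ w-Z\ }U^\vee.$$

The map $U\to Q$ factors through $T$, and the composite $U\xrightarrow{z-W}U\to T$ is zero. Hence

$$\delta U^\vee=\operatorname{im}(Q^\vee\to U^\vee)\subseteq T^\vee\subseteq\ker(w-Z).\tag{7}$$

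Left multiplications by $w$ and $Z$ are commuting endomorphisms of $U^\vee=E/(xE+XE)$. Both are annihilated by $\varphi$, since $\varphi(w)=xy$ and $\varphi(Z)=XY$. By Lemma 1, the two ends of (7) coincide. So $Q^\vee\to T^\vee$ is onto, and $\operatorname{Ext}^3_E(A,E)=0$.

Take a resolution $0\to P_3\to P_2\to P_1\to P_0$ of $A$ by finitely generated projectives. We have just shown that the $E$-dual of $P_3\to P_2$ is onto. So $P_3\to P_2$ is a split injection, and $\operatorname{pd}_EA\le2$.

### Step 3. The Nakayama automorphism

By (6), $A^\vee$ is the kernel of $\delta:Q^\vee\to U^\vee$. By Lemma 1, the kernel of $\delta$ on $U^\vee$ is $(w-Z)U^\vee$. Therefore

$$A^\vee=\frac{xE+XE+(w-Z)E}{(x-\lambda X)E+(w-Z)E}.$$

This module is generated by the class $g$ of $x$. The following elements lie in the denominator:

$$\begin{aligned}
x(z-Z)&=(w-Z)x,\\
x(x-\lambda X)&=(x-\lambda X)x,\\
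x(\lambda y-Y)&=\lambda(w-Z)\delta-(x-\lambda X)Y.
\end{aligned}$$

In bimodule notation, this says that $gz=zg$, $gx=\lambda xg$ and $gy=\lambda^{-1}yg$. Thus $ga=\nu(a)g$ for all $a\in A$, and

$$A^\nu\to A^\vee,\qquad a\mapsto ag,$$

is a surjective bimodule map.

For injectivity, consider the map of right $E$-modules

$$E\to D^\nu,\qquad b\otimes a\mapsto a\,x^{-1}\nu(b).$$

It kills $x-\lambda X$. It also kills $w-Z$, because $x^{-1}w=zx^{-1}$. So it factors through $Q^\vee$, and it sends $ag$ to $\lambda a$. Hence $ag=0$ forces $a=0$.

Thus $\operatorname{Ext}^2_E(A,E)\cong A^\nu$. Since this is nonzero, $\operatorname{pd}_EA=2$. Theorem A is proved. ∎

## 5. An arbitrary base: proof of Theorem B

Now $A=B(\sigma,c)$ is generated by $B,x,y$, subject to

$$xb=\sigma(b)x,\qquad y\sigma(b)=by\quad(b\in B),\qquad yx=c,\qquad xy=\sigma(c).$$

As in §2, $A$ embeds in $B[x^{\pm1};\sigma]$ and is free over $B$ on either side with basis $\{x_i\}$. The elements $x$ and $y$ are non-zero-divisors.

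Let $S$ be generated by $B$ and $x$, and put $Q=A\otimes_SA$. Let $T$ be the bimodule generated by $t$ with relations $xt=tx=0$ and $t\sigma(b)=bt$ for $b\in B$. The proof of Lemma 2 applies unchanged and gives the exact sequence (3).

**The module $Q$ is perfect.** It is the cokernel of

$$A^\sigma\otimes_BA\to A\otimes_BA,\qquad u\otimes v\mapsto ux\otimes v-u\otimes xv,$$

where $A^\sigma$ has its right $B$-action twisted by $\sigma$. Grade both sides by the degree of the first factor. The leading part $u\otimes v\mapsto ux\otimes v$ is injective, since $x$ is a non-zero-divisor and $A$ is free over $B$. So the map is injective. Its source and target are perfect: apply the exact functors $A^\sigma\otimes_B-\otimes_BA$ and $A\otimes_B-\otimes_BA$ to a finite resolution of $B$ by finitely generated projective bimodules.

By (3), it remains to show that $T$ is perfect if and only if $L=B/cB$ is homologically smooth.

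The right $L$-module $A/Ax$ is free on $1,y,y^2,\dots$. So is the left $L$-module $A/xA$, on which $b$ acts as $\sigma(b)$. The presentation of $T$ gives

$$T=(A/Ax)\otimes_L(A/xA)=\bigoplus_{i,j\ge0}y^iLt\,y^j.\tag{8}$$

**Suppose that $L$ is homologically smooth.** The exact functor $(A/Ax)\otimes_L-\otimes_L(A/xA)$ sends $L$ to $T$. It sends $L^e$ to $U=(A/Ax)\otimes(A/xA)$, which is still resolved by $K'$. So $T$ has a finite resolution by direct summands of modules $U^n$, and is perfect.

**Suppose that $T$ is perfect.** Give $A^e$ the $\mathbb Z^2$-grading coming from its two factors. Then $T$ is graded, with $t$ in degree zero. By Schanuel's lemma, $T$ has a finite resolution $P_\bullet$ by finitely generated graded projective modules.

For a bimodule $M$, put $\overline M=M/(yM+My)$. This is an $L$-bimodule, with $b$ acting as $b$ on the left and as $\sigma(b)$ on the right. For $M=A^e$, and hence for each $M=P_n$, the operator $y$ is injective on $M$ and $Y$ is injective on $M/yM$. By (8), the same holds for $M=T$. Therefore $\overline P_\bullet$ resolves $\overline T\cong L$.

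Each homogeneous component of $\overline{A^e}=(A/yA)\otimes(A/Ay)$ is either zero or free over $L^e$ on one element $x^i\otimes x^j$. So the degree-zero part of $\overline P_\bullet$ is a finite resolution of $L$ by finitely generated projective $L^e$-modules. ∎

**Corollary.** *Let $B=k[z_1,\dots,z_n]$ and $0\ne c\in B$. For every automorphism $\sigma$, the algebra $B(\sigma,c)$ is homologically smooth if and only if $c,\partial c/\partial z_1,\dots,\partial c/\partial z_n$ generate the unit ideal.*

*Proof.* By the Jacobian criterion, the condition says that $L=B/cB$ is smooth over $k$. If it is, then $L\otimes L$ is regular noetherian of finite dimension, so $L$ is perfect over it. Conversely, if $L$ is homologically smooth, then $L\otimes\bar k$ has finite global dimension, so $L$ is smooth. Now apply Theorem B. ∎

For $n=1$ this includes the necessity of the hypothesis in Theorem A. For $n=2$ it recovers the criterion of [L2] for nonzero $c$.
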